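\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title{Conjugacy classes in maximal parabolic subgroups\\
and pairs of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Murray's theorem that the matrix problems attached
to a maximal parabolic subgroup of a general linear group have finite type
when one block has size at most five. A lemma on lifting bases, applied
twice, replaces the matrix by two chains of submodules in a module which is
semisimple, cyclic or three dimensional. The argument covers all of Murray's
Jordan types, together with the types $(3,2,1,\dots,1)$. It supplies complete
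numerical invariants and one list of representatives valid over every field.
We also deduce his formulation for conjugacy classes and his result that
their number over a field of size $q$ lies in $\mathbb{Z}[q]$.
\end{abstract}

\section{Introduction}

Conjugacy in a general linear group is settled by the Jordan normal form.
The question becomes much harder once the change of basis must preserve an
invariant subspace. It is then the conjugacy problem in the maximal parabolic
subgroup
$$P^{(m,n)}=\begin{pmatrix}\GL_m(k)&\mathrm{M}_{m,n}(k)\\
0&\GL_n(k)\end{pmatrix}.$$
In the parallel problem for subgroups of finite abelian groups, families
depending on a parameter were already found by Birkhoff \cite{Bir}.

Murray \cite{Mur} reduced conjugacy in $P^{(m,n)}$ over a perfect field to
matrix problems $k[x]_{\mu\times\nu}$, indexed by two partitions. Such a
problem has \emph{finite type} if it has finitely many orbits, with
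representatives that do not depend on the field. His main theorem says that
this holds for all $\nu$ when $\mu$ is $(2^{m_2},1^{m_1})$, $(r,1^{m_1})$ or
$(3,2)$, and hence whenever $|\mu|<6$. The proof treats four cases, clearing
the matrix one power of $x$ at a time and keeping track of the row and column
operations that remain available. Later, Evseev \cite{Evs} obtained counting
formulas over finite fields. Boos and Bulois \cite{BB} determined all
parabolic subgroups with finitely many nilpotent orbits, again settling the
finite cases by successive changes of basis.

A separate line of work comes from abelian group theory, where the proof of
Ulm's theorem shows that an embedding is controlled by the heights of the
elements of the subgroup \cite{Kap,HRW}; see \cite{Kva} for a survey. Cyclic
submodules were classified in this way by Kaplansky (see \cite{KS}), and
those killed by $x^2$ by Beers, Hunter and Walker \cite{BHW}. Schmidmeier
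\cite{Sch} describes the latter by Klein tableaux, to which our numerical
invariants are akin.

Here we prove Murray's theorem with no row or column reduction. Our only tools
are the Jordan normal form and the following observation.

\begin{lemma}\label{L-lift}
Let $\pi:X\to Y$ be a surjective linear map, and let $D\subseteq X$ have
finite codimension $c$. Then $\dim Y/\pi D\le c$, and every list of $c$
vectors spanning $Y$ modulo $\pi D$ is the image of a basis of $X$ modulo $D$.
\end{lemma}

\noindent To see this when $D=0$, select a basis of $Y$ from the list, lift
the whole list by a linear section of $\pi$, and add a basis of $\ker\pi$,
term by term, to the lifts of the unselected vectors. In general, apply this
to $X/D\to Y/\pi D$ and correct the representatives by elements of $D$.

In Section~\ref{S-inv} we interpret a matrix as a module $V$ with a submodule
$M$ of type $\mu$. In Section~\ref{S-hts}, Lemma~\ref{L-lift} replaces $V$ by
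a chain in $M$; this is the classical reduction to heights. In
Section~\ref{S-rad}, the same lemma replaces that chain by two chains in $xM$.
Passing from a nilpotent operator to its image is a familiar device \cite{KP},
but we know no reference for this filtered version, which is the step that
shortens the proof. It also accounts for Murray's three families: $xM$ has
type $(1^{m_2})$, $(r-1)$ or $(2,1)$, and two chains in such a module are
classified in a few lines in Section~\ref{S-two}. Section~\ref{S-main}
contains the theorem and its corollaries, and Section~\ref{S-aff} checks the
count against the affine groups.

\section{Notation}

Let $k$ be any field and $R=k[x]$. Unless another ring is named, a
\emph{module} is an $R$-module of finite dimension over $k$ on which $x$ is
nilpotent. Its socle $\soc M$ is the kernel of $x$. A \emph{chain} in $M$ is a
sequence of submodules $M=F_0\supseteq F_1\supseteq\cdots$ which is eventually
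zero. Angle brackets denote $k$-spans. A list of vectors may contain zeros and
repetitions.

For a partition $\nu$, put $M_\nu=\bigoplus_j R/(x^{\nu_j})$ and let $n_i$ be
the number of parts equal to $i$. A module $N\cong M_\nu$ has \emph{type}
$\nu$, and a \emph{frame} of $N$ is the image of the standard generators under
an isomorphism $M_\nu\to N$. The nonzero vectors $x^ay_j$, for a frame
$(y_j)$, form a \emph{Jordan basis}. Equivalently, this is a basis $J$ with
$xJ\subseteq J\cup\{0\}$ in which no two members have the same nonzero image.

We recall the usual construction of the Jordan form. If $N$ has type $\nu$ and
$N_i$ is the kernel of $x^i$ on $N$, then $N_{i-1}+xN_{i+1}$ has codimension
$n_i$ in $N_i$. Arbitrary bases of $N_i$ modulo $N_{i-1}+xN_{i+1}$, for
$i\ge1$, together form a frame.

\section{Invariant subspaces}\label{S-inv}

The space $k[x]_{\mu\times\nu}$ consists of the matrices whose $(i,j)$-entry
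lies in $R/(x^{\min(\mu_i,\nu_j)})$. Thus the $j$th column is an element of
$M_\mu/x^{\nu_j}M_\mu$. Murray's matrix problem asks for the orbits under
\begin{equation}\label{E-act}
v\mapsto g\,v\,(\Delta^{-1}h\Delta),\qquad
g\in\Aut M_\mu,\quad h\in\Aut M_\nu,
\end{equation}
where automorphisms are written as matrices over $R$ and
$\Delta=\diag(x^{\nu_1},x^{\nu_2},\dots)$. (The map
$h\mapsto\Delta^{-1}h\Delta$ is called $D$ in \cite{Mur}.) We translate this
into the language of submodules. The second subsection is needed only for the
corollaries.

\subsection*{Nilpotent case}

A \emph{pair of type $(\mu,\nu)$} is a module $V$ with a submodule $M$ of type
$\mu$ such that $V/M$ has type $\nu$. Identify $M$ with $M_\mu$ and lift a
frame of $V/M$ to elements $y_j\in V$. The vectors $w_j=x^{\nu_j}y_j\in M$
give the columns of a matrix in $k[x]_{\mu\times\nu}$.

Another choice of lifts changes $w_j$ by an element of $x^{\nu_j}M$, and so
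gives the same matrix. Replacing $y_j$ by $\sum_l h_{lj}y_l$ replaces $w_j$ by
$\sum_l(x^{\nu_j-\nu_l}h_{lj})w_l$, and another identification of $M$
multiplies on the left by some $g$. So the matrices of a pair fill exactly one
orbit of (\ref{E-act}). Conversely, the pair is recovered as
\begin{equation}\label{E-pres}
V=\Bigl(M\oplus\bigoplus_j Ry_j\Bigr)\Big/\sum_j R\,(x^{\nu_j}y_j-w_j),
\end{equation}
with the $y_j$ now free generators, and this defines a pair of type
$(\mu,\nu)$ for arbitrary $w_j\in M$. Hence the orbits correspond bijectively
to the isomorphism classes of pairs of type $(\mu,\nu)$.

\subsection*{General case}

A conjugacy class in $P^{(m,n)}$ is the same as an isomorphism class of
$k[t,t^{-1}]$-modules of dimension $m+n$ with a submodule of dimension $m$.
Both split canonically into primary components, indexed by the monic
irreducible polynomials $p\ne t$. Suppose that $k$ is perfect, and let
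$K_p=k(\alpha)$ for a root $\alpha$ of $p$. The substitution $t\mapsto\alpha+x$
gives isomorphisms $k[t]/(p^a)\to K_p[x]/(x^a)$. Indeed, it is well defined
and injective because $p(\alpha+x)$ is $x$ times a unit, and the dimensions
agree. So each primary component is a pair over $K_p$. A conjugacy class
therefore amounts to a choice, for each $p$, of partitions $\mu_p,\nu_p$ and
an orbit in $K_p[x]_{\mu_p\times\nu_p}$, subject to
\begin{equation}\label{E-deg}
\sum_p|\mu_p|\deg p=m,\qquad \sum_p|\nu_p|\deg p=n.
\end{equation}

\section{Heights}\label{S-hts}

The \emph{height chain} of a pair is the chain $F_i=M\cap x^iV$ in $M$. For
$a_j\in R$, the vector $x^i\sum a_jy_j$ lies in $M$ exactly when $x^{\nu_j}$
divides $x^ia_j$ for every $j$. Hence
\begin{equation}\label{E-hts}
F_i=x^iM+\sum_j R\,x^{\max(i-\nu_j,\,0)}w_j.
\end{equation}
We can also go back from the chain to the columns.

\begin{lemma}\label{L-hts}
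For a pair of type $(\mu,\nu)$ and $i\ge1$, the space
$F_i/(xF_{i-1}+F_{i+1})$ has dimension at most $n_i$. Choose, for each $i$,
any list of $n_i$ vectors of $F_i$ spanning this quotient. Then these vectors
are the columns of a matrix of the pair. In particular, $\nu$ and
$(M,F_\bullet)$ determine the pair up to isomorphism.
\end{lemma}

\begin{proof}
Let $V_i=\{y\in V:x^iy\in M\}$, so that $V_i/M$ is the kernel of $x^i$ on
$V/M$. Apply Lemma~\ref{L-lift} to the surjection $x^i:V_i\to F_i$ and the
subspace $V_{i-1}+xV_{i+1}$, which has codimension $n_i$ and image
$xF_{i-1}+F_{i+1}$. The resulting lifts together give a frame of $V/M$.
\end{proof}

\section{Chains in the radical}\label{S-rad}

A chain $F_\bullet$ in $M$ gives two chains in $L=xM$, namely
$$A_i=xF_i\qquad\text{and}\qquad B_i=L\cap F_i.$$
Put $c_i=\dim F_i/B_i-\dim F_{i+1}/B_{i+1}$.

\begin{lemma}\label{L-rad}
For $i\ge0$, the space $A_i/(A_{i+1}+xB_i)$ has dimension at most $c_i$.
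Choose, for each $i$, any list of $c_i$ vectors of $A_i$ spanning this
quotient. Then these lists have the form $xC_i$, where the lists
$C_i,C_{i+1},\dots$ together form a basis of $F_i$ modulo $B_i$. In
particular, $(L,A_\bullet,B_\bullet)$ and the numbers $c_i$ determine
$(M,F_\bullet)$ up to isomorphism.
\end{lemma}

\begin{proof}
The space $F_{i+1}/B_{i+1}$ embeds in $F_i/B_i$ with quotient
$F_i/(F_{i+1}+B_i)$. So it suffices to apply Lemma~\ref{L-lift} to the
surjection $x:F_i\to A_i$ and the subspace $F_{i+1}+B_i$, which has
codimension $c_i$ and image $A_{i+1}+xB_i$. For the last claim, note that
$$M=L\oplus\langle C_0,C_1,\dots\rangle,\qquad
F_i=B_i\oplus\langle C_i,C_{i+1},\dots\rangle,$$
and that $x$ acts on the $C_i$ as prescribed by lists chosen inside $L$.
\end{proof}

\section{Pairs of chains}\label{S-two}

It remains to classify two chains in a very simple module. For semisimple
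modules this is the Bruhat decomposition, whose proof we include.

\begin{lemma}\label{L-two}
Let $A_\bullet$ and $B_\bullet$ be chains in a module $L$ of type $(r)$,
$(1^r)$ or $(2,1)$.
\begin{enumerate}
\item[\rm(a)] The type of $L$ and the dimensions of the $A_i$, the $B_i$,
$xL$, $\soc L$ and their pairwise intersections determine
$(L,A_\bullet,B_\bullet)$ up to isomorphism.
\item[\rm(b)] There are a Jordan basis $E$ and a vector $b$ such that each
$A_i$ and each $xB_i$ is spanned by a subset of $E$, and each $B_i$ by a
subset of $E\cup\{b\}$. Here $b$ is zero or a sum of two distinct members of
$E$, and $xb\in E\cup\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We find a Jordan basis in which the form of both chains depends only on the
given dimensions. Take $b=0$ unless we say otherwise. In type $(r)$ the only
submodules are the $x^aL$, so any Jordan basis will do.

In type $(1^r)$, let $d_{ij}=\dim A_i\cap B_j$ and choose a basis $E_{ij}$ of
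$A_i\cap B_j$ modulo $(A_{i+1}\cap B_j)+(A_i\cap B_{j+1})$. By descending
induction, $A_i\cap B_j$ is spanned by the $E_{i'j'}$ with $i'\ge i$ and
$j'\ge j$. The sizes
$|E_{ij}|=d_{ij}-d_{i+1,j}-d_{i,j+1}+d_{i+1,j+1}$ add up to $\dim L$, so the
$E_{ij}$ together form the required basis.

In type $(2,1)$, any $u\notin\soc L$ and $z\in\soc L\setminus xL$ give a
Jordan basis $u,xu,z$. The submodules other than $0$, $xL$, $\soc L$ and $L$
are the lines $Rz$ and the planes $Ru$ obtained in this way. None of these
contains another, so each chain includes at most one of them. Call these $X$
for $A_\bullet$ and $Y$ for $B_\bullet$, when they exist. We can arrange that
each is $Ru$ or $Rz$, unless they are distinct and of equal dimension.

If $X$ and $Y$ are distinct lines, fix $u$ and write $xu=b-z$ with $z\in X$
and $b\in Y$. Since $xu$ lies in neither line, $X=Rz$ and $Y=R(xu+z)$. If they
are distinct planes, fix $z$ and write $z=b-u$ with $u\in X$ and $b\in Y$.
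Since $z$ lies in neither plane, $u$ and $b$ are outside $X\cap Y=xL$, so
$X=Ru$ and $Y=R(u+z)$. The given dimensions detect all equalities among the
$A_i$, $B_i$, $xL$ and $\soc L$, and so decide which case occurs and where
each submodule stands in its chain. Finally, $xB_i$ is $0$ or
$\langle xu\rangle$.
\end{proof}

\section{The matrix problem in small dimensions}\label{S-main}

Define the \emph{table} of a pair, or of any of its matrices, to be the array
of numbers $\dim X\cap Y$, where $X$ and $Y$ run through the list
\begin{equation}\label{E-list}
x^2M,\quad \soc xM,\quad F_i,\quad xF_i\qquad(i\ge0).
\end{equation}
Since $F_i=0$ for $i\ge|\mu|+|\nu|$, each type $(\mu,\nu)$ admits only
finitely many tables.

We first note that the parameter in Murray's infinite family is a cross ratio
of four members of this list.

\begin{theorem}[Murray]\label{T-inf}
If $\mu=(4,2,1^{m_1})$ and $\nu=(4,2,1^{n_1})$, then $k[x]_{\mu\times\nu}$ has
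at least $|k|$ orbits, and so is not of finite type.
\end{theorem}

\begin{proof}
Let $(e_i)$ be the standard frame of $M=M_\mu$. For $\beta\in k$, take
$w_1=\beta x^2e_1+xe_2$, $w_2=xe_1+e_2$ and all other columns zero. By
(\ref{E-hts}), the images of $x^2M$, $\soc xM$, $xF_2$ and $F_4$ in $M/x^3M$
are the lines spanned by
$$x^2e_1,\qquad xe_2,\qquad x^2e_1+xe_2,\qquad \beta x^2e_1+xe_2.$$
An isomorphism between two such pairs preserves the first three lines, so it
is scalar on the plane containing them. Hence it preserves $\beta$.
\end{proof}

We now come to the main theorem.

\begin{theorem}\label{T-main}
Let $\mu$ be $(2^{m_2},1^{m_1})$, $(r,1^{m_1})$ or $(3,2,1^{m_1})$, and let
$\nu$ be any partition.
\begin{enumerate}
\item[\rm(a)] Two matrices in $k[x]_{\mu\times\nu}$ lie in the same orbit if
and only if they have the same table.
\item[\rm(b)] There is a finite set of matrices, with all coefficients $0$ or
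$1$, which over every field meets each orbit exactly once.
\end{enumerate}
Thus $k[x]_{\mu\times\nu}$ has finite type. This applies to every $\mu$ with
$|\mu|<6$.
\end{theorem}

\begin{proof}
(a) The table is an invariant of the pair. Conversely, $L=xM$ has one of the
types in Lemma~\ref{L-two}. As $L=xF_0$, and $B_i\cap Y=F_i\cap Y$ for
$Y\subseteq L$, the table gives the dimensions in that lemma as well as the
numbers $c_i$. It therefore determines $(L,A_\bullet,B_\bullet)$, then
$(M,F_\bullet)$ by Lemma~\ref{L-rad}, and then the pair by Lemma~\ref{L-hts}.

(b) Take a pair over some field, and choose $E$ and $b$ as in
Lemma~\ref{L-two}. The members of $E$ lying in $A_i$ but not in $A_{i+1}+xB_i$
form a basis of the quotient. Pad them with zeros, apply Lemma~\ref{L-rad},
and let $C$ be the union of the $C_i$. Then $E\cup C$ is a basis of $M$ which
$x$ maps into $E\cup\{0\}$. No member of $E$ was used twice, so this can fail
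to be a Jordan basis only through equalities $xf=xe\ne0$ with $f\in C$ and
$e\in E$. Replacing each such $f$ by $f-e$ gives a Jordan basis $J$.

The set $\Sigma=J\cup C\cup\{b,0\}$ is stable under $x$, and each $F_i$ is
spanned by a subset of it. By Lemma~\ref{L-hts}, the pair has a matrix whose
columns $w_j$ all lie in $\Sigma$. Every nonzero member of $\Sigma\setminus J$
is a sum of two distinct members of $J$, so in the basis $J$ this matrix has
coefficients $0$ and $1$. Regard these sums as the edges of a graph on $J$.
The graph is a forest, since each edge $f\ne b$ has an end $f-e$ lying on no
other edge.

Now read the same vectors $w_j$ over an arbitrary field, and form the pair
(\ref{E-pres}). By (\ref{E-hts}), each space in (\ref{E-list}), and hence each
sum of two of them, is spanned by a subset $S\subseteq\Sigma$ which is
independent of the field. Factoring out an edge identifies its ends up to
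sign, and there are no cycles. So $\dim M/\langle S\rangle$ is the number of
components, in the graph on $J$ formed by the edges in $S$, which have no
vertex in $S$. Consequently the table is independent of the field.

Thus a table which occurs over one field is realized over all fields by a
single matrix with coefficients $0$ and $1$. Choose one such matrix for each
of these tables. By (a), this is the required set.

Finally, a partition of neither of the first two forms has $\mu_1\ge3$ and
$\mu_2\ge2$. If $|\mu|<6$, it must be $(3,2)$.
\end{proof}

\begin{corollary}[Murray]\label{C-fin}
Over a perfect field, the matrix problems describing the conjugacy classes of
$P^{(m,n)}$ all have finite type exactly when $\min(m,n)<6$. This holds for
all maximal parabolic subgroups of $\GL_N(k)$ exactly when $N<12$.
\end{corollary}

\begin{proof}
For $m<6$, use (\ref{E-deg}) and Theorem~\ref{T-main}. The map
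$h\mapsto(\Delta^{-1}h\Delta)^{\mathsf T}$ is an involutory anti-automorphism
of $\End M_\nu$, so the orbits of (\ref{E-act}) are those of
$v\mapsto gvh^{\mathsf T}$. Transposition therefore interchanges $\mu$ and
$\nu$, which settles $n<6$. If $m,n\ge6$, the problem of Theorem~\ref{T-inf}
occurs at $p=t-1$.
\end{proof}

\begin{corollary}[Murray]\label{C-count}
If $\min(m,n)<6$, there is a polynomial in $\mathbb{Z}[q]$ which counts the
conjugacy classes, and hence the irreducible characters, of $P^{(m,n)}$ over
each finite field of size $q$.
\end{corollary}

\begin{proof}
By symmetry, assume $m<6$. For $i<6$, the number $a_{ij}$ of isomorphism
classes of pairs with $\dim M=i$ and $\dim V/M=j$ is finite and independent of
the field. Work with power series in $\xi,\eta$ modulo $\xi^6$. Since
$a_{00}=1$, induction on the degree gives integers $\varepsilon_{ij}$ with
$$a(\xi,\eta):=\sum a_{ij}\xi^i\eta^j
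=\prod_{(i,j)\ne(0,0)}(1-\xi^i\eta^j)^{-\varepsilon_{ij}}.$$
Unique factorization in $k[t]$ gives the standard identity
$\prod_{p\ne t}(1-\zeta^{\deg p})^{-1}=(1-\zeta)/(1-q\zeta)$. By
(\ref{E-deg}), the number of classes is the coefficient of $\xi^m\eta^n$ in
\begin{equation}\label{E-gen}
\prod_{p\ne t}a(\xi^{\deg p},\eta^{\deg p})
=\prod_{(i,j)\ne(0,0)}
\left(\frac{1-\xi^i\eta^j}{1-q\,\xi^i\eta^j}\right)^{\varepsilon_{ij}},
\end{equation}
and this coefficient lies in $\mathbb{Z}[q]$.
\end{proof}

\section{Affine groups}\label{S-aff}

As an illustration, take $\mu=(1)$. The table then records only the largest
$i$ with $F_i\ne0$, which by (\ref{E-hts}) can be zero or any part of $\nu$.
Deleting this part shows that
$\sum_j a_{1j}\eta^j=(1-\eta)^{-1}\sum_j a_{0j}\eta^j$, so
$\varepsilon_{1j}=1$ for all $j\ge0$. Write $\gamma_d$ for the number of
conjugacy classes of $\GL_d(q)$, with $\gamma_0=1$. By (\ref{E-gen}), the
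group $P^{(1,n)}$ has $(q-1)(\gamma_0+\dots+\gamma_n)$ classes. It is the
direct product of the scalars with the affine group $\mathrm{AGL}_n(q)$, which
therefore has $\gamma_0+\dots+\gamma_n$ classes, as found in \cite{Zel,Mur}.

\end{document}
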